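# Accretion-driven gravitational radiation from a Schwarzschild black hole: analytic spectra of infalling dust shells

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of dust shells falling into a Schwarzschild black hole show interference fringes in the energy spectrum, with most of the energy below the fundamental quasinormal frequency. We derive both effects in linear perturbation theory. For a particle or thin shell falling from rest at infinity, we prove that the spectrum of a high multipole $\ell$ tends to an explicit line shape, with 94.6% of the energy below the quasinormal frequency. For a particle of mass $\mu$ and $L=\ell+1/2$, the energy is

$$E_\ell=0.3943\,\frac{\mu^2}{M}\exp\!\Big[-1.8573\,L+\frac{2.198}{L}+O(L^{-2})\Big],$$

with all constants in closed form. This replaces the empirical law $e^{-2\ell}$ of Davis, Ruffini, Press and Price, and it reproduces the published total energy to 0.2%. For Gaussian shells we find a sharp thickness at which the line detaches from the quasinormal frequency. For shells released from a large finite radius we obtain the periods and depths of the fringes for every $\ell\ge2$, including their amplification by the width of the shell.

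## I. INTRODUCTION

Radial infall into a nonrotating black hole is the simplest strong-field source of gravitational waves, yet its spectrum is known mainly from numerical integration. Davis, Ruffini, Press and Price [1] solved the Zerilli equation [2] for a particle falling from rest at infinity and found multipole energies decreasing roughly as $e^{-2\ell}$. Mitsou [3] computed $\ell\le6$ to high accuracy and preferred a fit with exponent $1.75(5)$ and a power-law prefactor. For infall from a finite radius, Lousto and Price [4] found evenly spaced bumps in the spectrum and related their spacing to the duration of the fall. The role of the initial data was examined in [5].

Extended bodies radiate less than a particle because their elements interfere [6]. Nagar, Díaz, Pons and Font [7] evolved quadrupolar dust shells released from rest. They observed that most of the energy lies below the fundamental quasinormal mode (QNM) frequency, and that the spectrum has fringes which are much stronger for a shell than for a particle. A later study [8] attributed the fringes to two bursts, one from the start of the motion and one from the crossing of the potential barrier.

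Analytic treatments cover parts of the problem. The low-frequency limit follows from the Newtonian multipole formulas [9], and post-Newtonian waveforms describe the fall before it reaches the strong field [10]. Oshita, and Rosato, Destounis and Pani, modelled plunge spectra by the reflectivity of the barrier times a fitted source factor [11]. Continuation of the source to complex coordinates has been used to model direct waves [12], and continuation through the interior to compute high-frequency reflection amplitudes [13]. To our knowledge, the multipole law, the energy fraction below the QNM and the depth of the fringes have not been derived.

Here we derive them by moving the source integral to a complex contour. Along this contour a single WKB exponential is valid both below and above the top of the barrier, and the integral is governed by one explicit saddle point.

Section II sets up the problem. Section III contains the asymptotic analysis, Sec. IV the results, and Sec. V our conclusions. Appendix A relates two forms of the source, and Appendix B computes the first correction in $1/\ell$. We set $G=c=2M=1$, except where $M$ is displayed. Decimal values are evaluations of closed forms or are quoted from the literature.

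## II. THEORETICAL FRAMEWORK

### A. Polar perturbations induced by a falling particle

Let $f=1-1/r$ and $r_*=r+\ln(r-1)$, and let a dot denote $d/dr_*$. For $\ell\ge2$ put

$$L=\ell+\tfrac12,\quad n=\tfrac12(\ell-1)(\ell+2),\quad N=4n(n+1),\quad \Lambda=nr+\tfrac32 .$$

The Zerilli potential is

$$V=f\,\frac{2n^2(n+1)r^3+3n^2r^2+\frac92nr+\frac94}{r^3\Lambda^2}.$$

For large $L$ and $|r|$ bounded away from zero,

$$V=\frac{L^2f}{r^2}+U+O\Big(\frac{f}{L^2r^3}\Big),\qquad U=-f\Big(\frac1{4r^2}+\frac3{r^3}\Big).\tag{1}$$

For $\omega>0$, let $X$ solve $\ddot X+(\omega^2-V)X=0$ with $X\sim e^{-i\omega r_*}$ at the horizon. At infinity $X\sim A_{\rm in}e^{-i\omega r_*}+A_{\rm out}e^{i\omega r_*}$, where $|A_{\rm in}|^2=1+|A_{\rm out}|^2$. The reflection amplitude is $R=A_{\rm out}/A_{\rm in}$.

A particle of mass $\mu$ falling from rest at infinity follows

$$t=T(r)=-\tfrac23r^{3/2}-2r^{1/2}+\ln\frac{\sqrt r+1}{\sqrt r-1},\qquad T'=-\frac{\sqrt r}{f}.$$

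Its energy spectrum is [1–3]

$$\frac{dE_\ell}{d\omega}=\frac{\mu^2NL}{8\pi}|J|^2,\qquad
J=\frac1{A_{\rm in}}\int_1^\infty \frac{Xe^{i\omega T}}{\Lambda}\Big(\sqrt r-\frac{2in}{\omega\Lambda}\Big)dr .\tag{2}$$

### B. Extended shells

Consider a dust shell of total mass $\mu$ whose angular and radial distributions are independent. By linearity and the addition theorem, its spectrum summed over $m$ is obtained from (2) in two steps [6]. One averages $J$ over the radial distribution, and one multiplies the spectrum by

$$a_\ell=\big\langle P_\ell(\hat x\cdot\hat x')\big\rangle\in[0,1],$$

where the average is over pairs of mass elements. The $\sin^2\vartheta$ profile of [7] has $a_2=1/25$. We consider multipoles with $a_\ell\neq0$.

If the elements fall from infinity with time delays that are Gaussian with standard deviation $D$, then

$$\frac{dE_\ell}{d\omega}\Big|_{\rm shell}=a_\ell\,e^{-\omega^2D^2}\,\frac{dE_\ell}{d\omega}\Big|_{\rm particle}.\tag{3}$$

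### C. Initial data

An element released from rest at $r_0$ has specific energy $\mathcal E=f(r_0)^{1/2}$ and follows

$$t(r)=\int_r^{r_0}\frac{\mathcal E\,dr}{f\sqrt{1/r-1/r_0}} .$$

By Eq. (3.12) of [4], its Zerilli–Moncrief source contributes $A_{\rm in}^{-1}\int_0^\infty e^{i\omega t}F(r(t))\,dt$ in place of $J$, where

$$F=\frac{f\,(r\dot X+hX)}{(n+1)\mathcal E\Lambda},\qquad h=n+1-\frac1{2r}+\frac{n-\frac32+3/r_0}{\Lambda}.$$

In [7] the source is held fixed until the initial transient has left. We therefore start from the static solution for the frozen source, with zero time derivative. Subtracting this solution leaves zero data and the source $F(r(t))-F(r_0)$. The amplitude is then

$$J_{r_0}=\frac{i}{\omega A_{\rm in}}\int_{t=0}^{\infty}e^{i\omega t}\,dF(r(t)).\tag{4}$$

## III. ANALYTICAL FRAMEWORK

### A. The integration contour

Write $\omega=L\nu$. The top of the barrier corresponds to $\nu_c=2/\sqrt{27}$. Define

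$$p^2=\nu^2-\frac f{r^2},\qquad W=\int p\,dr_*,\qquad \Psi=\nu T+W,$$

with $p\to\nu$ and $W-\nu r_*\to0$ at infinity.

Let $\zeta=e^{i\pi/3}$. The contour $\mathcal C$ starts at $r=1$ and runs left along the lower side of the real axis to a small radius $\rho_0$. It follows $|r|=\rho_0$ clockwise to the ray $r=\rho/\zeta$, and then follows that ray to infinity.

In the sector $-2\pi/3<\arg r<0$, the factor $e^{i\omega T}$ decays as $\exp[-\frac23\omega|r|^{3/2}|\sin(\frac32\arg r)|]$, while $X$ grows at most exponentially in $|{\rm Im}\,r|$. The integrand of (2) is analytic in the lower half-plane and bounded near $r=1$. Its path may therefore be moved to $\mathcal C$, or to the half-line $r=1-iy$, $y>0$.

On the ray,

$$p=-\frac{i\zeta s}{\rho^2},\qquad s=\big[\rho^2+\zeta\rho(\nu^2\rho^3-1)\big]^{1/2},\qquad {\rm Re}\,s>0 .$$

The radicand is real only at $\rho_s=\nu^{-2/3}$, where it is positive, so $s$ is smooth and nonzero. As $\rho\to0$ we have $p\simeq-r^{-3/2}$. Hence $p$ is negative on $(0,1)$, and $W$ is finite at $r=0$. Put $r_s=\rho_s/\zeta$.

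**Lemma 1.** *Fix $\nu_0>0$. For small $\rho_0$ and all $\nu_0\le\nu\le2$:*

1. *${\rm Im}\,W$ is nonincreasing along $\mathcal C$.*
2. *${\rm Im}\,\Psi$ has a strict global minimum on $\mathcal C$ at $r_s$, where $d\Psi/d\rho=0$ and $d^2\Psi/d\rho^2=3i/(2\rho_s^2)$.*

*Proof.* On the real segment, ${\rm Im}\,W$ and ${\rm Im}\,\Psi$ are constant and equal to their values at $r=0$. On the arc, $r\,dW/dr=\sqrt r\,[1+O(r)]$ has positive real part, so ${\rm Im}\,W$ decreases clockwise.

On the ray, $dW/d\rho=-is/[\rho(\rho-\zeta)]$. Direct computation gives

$$|\rho-\zeta|^4\,{\rm Im}\frac{s^2}{(\rho-\zeta)^2}=\frac{\sqrt3}{2}\rho\,\big[\rho^2-\rho+1-\nu^2\rho^3(1-\rho^2)\big].$$

This is positive, because $\rho^2-\rho+1\ge\frac34$, $\rho^3(1-\rho^2)<\frac3{16}$ and $\nu\le2$. Thus $s/(\rho-\zeta)$ is never purely imaginary. Its argument tends to $\pi/6$ at infinity, so its real part is positive. This proves part 1.

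For part 2, use $p^2-\nu^2r=-f(1+\nu^2r^3)/r^2$ to obtain

$$\frac{d\Psi}{d\rho}=\frac{i(\nu^2\rho^3-1)}{s+\nu\rho^{5/2}} .\tag{5}$$

The denominator has positive real part and equals $2\rho_s$ at $\rho_s$. So ${\rm Im}\,\Psi$ decreases strictly on $(0,\rho_s)$ and increases afterwards, with the stated second derivative. On a small arc it stays close to ${\rm Im}\,\Psi(0)>{\rm Im}\,\Psi(r_s)$. ∎

### B. Evaluation at the saddle point

Define

$$\Phi(\nu)={\rm Im}\,\Psi(r_s),\qquad K(\nu)={\rm Im}\,W(0)-\pi\nu .$$

**Lemma 2.** *There are smooth functions $b(\nu)$ and $K_1(\nu)$ such that, uniformly for $\nu_0\le\nu\le2$,*

$$\frac{dE_\ell}{d\omega}=\frac{2\mu^2}{3\nu^{1/3}}\,e^{-2L\Phi}\,|R|^2\Big[1+\frac bL+O(L^{-2})\Big],\tag{6}$$

$$|R|^{-2}=1+\exp\big[-2LK-2K_1/L+O(L^{-2})\big].\tag{7}$$

*Proof.* Put

$$S=\int_\infty^r\frac{p^{1/2}\,\partial_{r_*}^2p^{-1/2}-U}{2p}\,dr_*,\qquad Y=\Big(\frac\nu p\Big)^{1/2}e^{iLW+iS/L}.$$

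By (1), $\ddot Y/Y+\omega^2-V$ has $L^1$ norm $O(1/L)$ on $\mathcal C$ with respect to $|dr_*|$. The function $p$ has no zeros on $\mathcal C$, and by Lemma 1 the modulus $|e^{iLW}|$ is nondecreasing. These are the hypotheses of the Liouville–Green error bound [14]: the Volterra equation for the relative error, started at the horizon, has a kernel of size $O(1/L)$. Hence $X$ is a constant multiple of $Y[1+O(L^{-2})]$, uniformly on $\mathcal C$.

At the far end of the ray, $e^{i\omega r_*}$ dominates $e^{-i\omega r_*}$. This fixes the constant:

$$X=A_{\rm out}\,Y\,[1+O(L^{-2})].$$

At the start of $\mathcal C$ we have ${\rm Im}\,r_*=-\pi$, so $|X|\to e^{-\pi\omega}$. Therefore

$$\ln|A_{\rm out}|=LK+K_1/L+O(L^{-2}),\qquad K_1={\rm Im}\,S(1).$$

Flux conservation now gives (7).

The integral (2) becomes

$$J=\frac{2R}{L^2}\int_{\mathcal C}\Big(\frac{\nu}{pr}\Big)^{1/2}\Big[1-\frac{2i}{L\nu r^{3/2}}+O(L^{-2})\Big]e^{iL\Psi+iS/L}\,dr .\tag{8}$$

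Laplace's method applies by Lemma 1, since ${\rm Im}\,\Psi$ grows as $\rho^{3/2}$ at infinity. The integral of the modulus has the same order as the result, so the $O(L^{-2})$ term remains a relative error. At the saddle $p=\nu\sqrt{r_s}$, and the leading term is

$$|J|^2\simeq\frac{4|R|^2}{L^4}\,\rho_s^{-3/2}\,\frac{4\pi\rho_s^2}{3L}\,e^{-2L\Phi}.$$

Since $N=L^4[1+O(L^{-2})]$, this gives (6). The next Laplace term defines $b$. ∎

Equation (7) is the familiar barrier formula. The new content is the source factor in (6).

### C. The exponents

Let $\tau=\partial_\nu W=\int(\nu/p)\,dr_*$ and $\varphi=\int dr/(r^2p)$, so that $W=\nu\tau-\varphi$ up to a real constant. Because $r_s$ is stationary,

$$\Phi'={\rm Im}\,(T+\tau)(r_s),\qquad \Phi=\nu\Phi'-{\rm Im}\,\varphi(r_s).$$

At $\nu=\nu_c$ the integrals are elementary. With $z=\sqrt{r/(r+3)}$ one has $p=\nu_c(r-\frac32)/(rz)$ and, up to real constants,

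$$\varphi=\ln\frac{\sqrt3z-1}{\sqrt3z+1},\qquad
\tau=\frac rz+\ln\frac{1+z}{1-z}-\ln\frac{2z-1}{2z+1}+\frac{\varphi}{\nu_c}.\tag{9}$$

The logarithms are real for $r>3/2$ and are continued through the lower half-plane. With $k=2^{-2/3}$, the saddle is

$$r_s=3k\,e^{-i\pi/3},\qquad z_s=k-i(1-k)/\sqrt3 .$$

There ${\rm Im}\,\varphi=-\arctan(1+2^{1/3})$, ${\rm Im}\,\tau=-4.68906$ and ${\rm Im}\,T=4.10309$. We obtain

$$\begin{aligned}
\sigma&\equiv-\Phi'(\nu_c)=0.58597,\qquad \theta\equiv\sigma\nu_c=0.22554,\\
\gamma&\equiv2\Phi(\nu_c)=2\big[\arctan(1+2^{1/3})-\theta\big]=1.85732 .
\end{aligned}\tag{10}$$

At $r=0$, Eq. (9) gives ${\rm Im}\,\varphi=-\pi$ and ${\rm Im}\,\tau=\pi-\pi/\nu_c$. Hence

$$K(\nu_c)=0,\qquad K'(\nu_c)=-\pi/\nu_c .\tag{11}$$

**Lemma 3.**

1. *$0<\Phi''<1/(3\nu^2)$ for all $\nu>0$.*
2. *$(\Phi-K)'>3$ for $\nu\ge\nu_c$.*
3. *$K>0$ for $\nu<\nu_c$.*

*Proof.* At $r_s$ we have $d(T+\tau)/dr=-\sqrt{r_s}$, $dr_s/d\nu=-2r_s/(3\nu)$ and $r_s^{3/2}=-i/\nu$. Also $\partial_\nu\tau=\int_r^\infty dr/(r^2p^3)$. Therefore

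$$\Phi''=-\frac2{3\nu^2}+{\rm Im}\int_{r_s}^\infty\frac{dr}{r^2p^3}.\tag{12}$$

Substitute $x=\nu^2\rho^2-1/\rho$, so that $s^2=\rho^2(1+\zeta x)$. The last term of (12) becomes

$$\frac1{\nu^2}\int_0^\infty\frac{\nu^2\rho^3}{2\nu^2\rho^3+1}\;{\rm Im}\frac{i\zeta}{(1+\zeta x)^{3/2}}\,dx .$$

The first factor of the integrand lies between $\frac13$ and $\frac12$. The second is positive, because the complex number in it has argument between $\pi/3$ and $5\pi/6$, and its integral is $2$. This proves part 1.

Since ${\rm Im}\,T(0)=\pi$, we have $\Phi-K=2\pi\nu+{\rm Im}[\Psi(r_s)-\Psi(0)]$. Thus

$$(\Phi-K)'=2\pi+{\rm Im}\int_0^{r_s}\Big(\frac\nu p-\sqrt r\Big)\frac{dr}f .$$

On the ray $|f|\ge\sqrt3/2$ and $|s|^2\ge\sqrt3\rho^2/2$. For $\nu\ge\nu_c$ the modulus of the integral is therefore at most

$$\frac2{\sqrt3}\Big[\frac12\Big(\frac2{\sqrt3}\Big)^{1/2}\nu^{-1/3}+\frac2{3\nu}\Big]<2.9 .$$

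This proves part 2.

For $\nu<\nu_c$ all zeros of $p^2$ are real, so the path defining $W(0)$ can be moved up to the real axis. Passing below $r=1$ contributes $\pi\nu$ to ${\rm Im}\,W(0)$. What remains is $K=\int(f/r^2-\nu^2)^{1/2}dr_*$, taken across the barrier, and this is positive. ∎

### D. Very low and very high frequencies

To integrate the spectrum we need bounds outside $[\nu_0,2]$. Below, $C$ denotes constants independent of $L$ and $\omega$.

**Lemma 4.** *For large $L$, we have $|J|\le Ce^{-2\omega}$ when $\nu\ge2$, and $|J|\le(C\nu)^{L/5}$ when $\nu<1/80$.*

*Proof.* Use the path $r=1-iy$, on which ${\rm Im}\,r_*=-y-\pi/2$. One finds

$$\frac{d\,{\rm Im}\,T}{dy}=m+\frac1{2m},\qquad m=\sqrt{(1+|r|)/2}.$$

Hence ${\rm Im}\,T\ge\pi/2+\max(3y/2,\;y^{3/2}/3)$. The factor multiplying $Xe^{i\omega T}$ in (2) is at most $C(1+1/\omega)$. We estimate $X$ from

$$X=e^{-i\omega r_*}+\int^{r_*}\frac{\sin\omega(r_*-r_*')}{\omega}\,VX\,dr_*' .\tag{13}$$

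*High frequencies.* On this path $\int|V|\,|dr_*|\le2L^2$. Gronwall's inequality gives $|X|\le\exp(-\pi\omega/2+\omega y+2L^2/\omega)$. For $\nu\ge2$ we have $2L^2/\omega\le\omega/2$. Together with $|A_{\rm in}|\ge1$, this proves the first bound.

*Growth of $X$ at low frequencies.* Let $\lambda$ be arclength in the $r_*$ plane. The kernel of (13) is at most $(\lambda-\lambda')e^{\omega(y-y')}$. So $|X|e^{-\omega y}$ is bounded by any $G$ satisfying $d^2G/d\lambda^2\ge|V|G$, with $G\to1$ and $dG/d\lambda\to0$ at the horizon.

Put $\kappa=|f|^{1/2}/|r|$. Then $|V|\le(L^2+C)\kappa^2$ and $d\kappa/d\lambda\ge-\frac32\kappa^2$. We may therefore take $G=\exp[(L+C)\int\kappa\,d\lambda]$, which gives

$$|X|\le C^L(1+y)^{L+C}e^{\omega y}.$$

Since $y-{\rm Im}\,T\le-y^{3/2}/9$, integration yields

$$|A_{\rm in}J|\le C^L(1+1/\omega)\,\nu^{-2(L+C)/3}.\tag{14}$$

The same argument on the real axis gives $|X|,|\dot X|\le C^L$ at $r=20$.

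*Size of $A_{\rm in}$.* On $20\le r\le r_2=1/(4\nu)$ we have $V-\omega^2\ge(0.9L/r)^2$. So $(r/20)^{0.9L}$ is a subsolution, and the real solution $u$ with the same Cauchy data at $r=20$ satisfies $u(r_2)\ge(80\nu)^{-0.9L}$.

The Wronskian of $X$ and $\bar X$ has modulus $2\omega$, so $u=2\,{\rm Re}(\alpha X)$ with $|\alpha|\le C^L/\omega$. Gronwall's inequality from infinity gives $|X(r_2)|\le2|A_{\rm in}|e^{8L}$. Hence

$$|A_{\rm in}|\ge\omega\,C^{-L}\nu^{-0.9L}.$$

Combining this with (14) proves the second bound, because $0.9-\frac23>\frac15$. ∎

## IV. RESULTS

The real part of the fundamental QNM frequency is $\omega_{\rm QNM}=L\nu_c+O(1/L)$ [15]. We write $\delta=\omega-L\nu_c$ and define

$$\mathcal F(a)=\frac{\sin\pi a}{\pi}\sum_{j=0}^\infty\frac{(-1)^j}{a+j}.$$

### A. Particles and thin shells

**Theorem 1.** *Consider a particle falling from rest at infinity, and let $\ell\to\infty$. With $\sigma,\theta,\gamma$ as in (10), the following hold.*

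*(a) The spectrum is*

$$\frac{dE_\ell}{d\omega}=\frac{2\mu^2}{3\nu_c^{1/3}}\,e^{-\gamma L}\left[\frac{e^{2\sigma\delta}}{1+e^{2\pi\delta/\nu_c}}+O(1/L)\right].\tag{15}$$

*The error bound holds both uniformly and in $L^1(d\omega)$.*

*(b) The radiated energy is*

$$E_\ell=\frac{2^{2/3}}{18\sin\theta}\,\frac{\mu^2}{M}\,\exp\Big[-\gamma L+\frac{c_1}L+O(L^{-2})\Big].\tag{16}$$

*The numerical prefactor is $0.3943$, and $c_1=2.198$ is given by (B3).*

*(c) The fraction of $E_\ell$ emitted below $\omega_{\rm QNM}$ is $\mathcal F(\theta/\pi)+O(1/L)$, where $\mathcal F(\theta/\pi)=0.9461$.*

*For a thin shell, (15) and (16) are multiplied by $a_\ell$, and (c) is unchanged.*

*Proof.* By Lemma 4 we can choose $\nu_0$ so that frequencies outside $[L\nu_0,2L]$ contribute $O(e^{-(\gamma+1)L})$, both pointwise and in integral. Inside that interval, Lemma 2 bounds the spectrum by $C\mu^2e^{-2L\Phi}\min(1,e^{2LK})$. Lemma 3 and Eqs. (10) and (11) give

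$$\Phi\ge\tfrac\gamma2+\sigma(\nu_c-\nu)\quad(\nu\le\nu_c),\qquad
\Phi-K\ge\tfrac\gamma2+3(\nu-\nu_c)\quad(\nu\ge\nu_c).$$

The spectrum is therefore at most $C\mu^2e^{-\gamma L}\min(e^{2\sigma\delta},e^{-6\delta})$. In particular, the range $|\delta|>L^{1/4}$ is negligible to all orders in $1/L$.

For $|\delta|\le L^{1/4}$, expand (6) and (7) about $\nu_c$. The Taylor remainders are bounded by polynomials in $\delta$ times the exponentially decaying limit profile. This proves (a).

Now put $x=2\pi\delta/\nu_c$ and $a=\theta/\pi$. The function $e^{ax}/(1+e^x)$ has integral $\pi/\sin\pi a$ over the real line, and integral $\sum_j(-1)^j/(a+j)$ over $x<0$. This gives (c) and the leading term of (b). Appendix B carries the expansion one order further. ∎

The line is strongly asymmetric. It rises as $e^{1.17\delta}$ below the QNM frequency and falls as $e^{-15.2\delta}$ above it. A symmetric resonance centred on the QNM would put half of its energy on each side. The maximum of (15) lies at

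$$\delta_{\rm peak}=\frac{\nu_c}{2\pi}\ln\frac{\theta}{\pi-\theta}=-0.157 .$$

Although these formulas are asymptotic, they agree well with Mitsou's data [3] at low $\ell$. His peak frequencies lie below the QNM frequencies by $0.146$, $0.150$ and $0.151$ for $\ell=3,4,6$. Table I compares the energies. The sum in its last row is dominated by the quadrupole.

**Table I.** Radiated energy in units of $\mu^2/M$.

| | Eq. (16) without remainder | Numerical [3] |
|---|---|---|
| $E_4$ | $1.507\times10^{-4}$ | $1.4947\times10^{-4}$ |
| $E_6$ | $3.160\times10^{-6}$ | $3.1423\times10^{-6}$ |
| $\sum_{\ell=2}^6E_\ell$ | $1.043\times10^{-2}$ | $1.0411\times10^{-2}$ |

Equation (16) also explains the exponent found in [1]. The local slope $\ln(E_\ell/E_{\ell+1})\simeq\gamma+c_1/[L(L+1)]$ happens to equal $2.00$ at $\ell=3$. Its limit is $\gamma=1.857$, and the asymptotic law has no power-law prefactor.

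### B. Thick shells

**Theorem 2.** *Consider the Gaussian shells of Eq. (3). At each $\ell$, the fraction of the energy below any given frequency is nondecreasing in $D$. Now let $\ell\to\infty$ with $d=LD^2$ fixed, and put $d_c=\sigma/\nu_c=1.5224$.*

*(a) If $d<d_c$, the normalized line tends to that of (15) with $\sigma$ replaced by $\sigma(1-d/d_c)$. The fraction below $\omega_{\rm QNM}$ tends to $\mathcal F\big(\theta(1-d/d_c)/\pi\big)$.*

*(b) If $d>d_c$, the line is asymptotically Gaussian, with centre $L\nu_d$ and variance $L/[2(\Phi''(\nu_d)+d)]$. Here $\nu_d<\nu_c$ is the unique solution of $\Phi'(\nu)+d\nu=0$. The fraction above $\omega_{\rm QNM}$ is exponentially small in $L$.*

*If instead $D>0$ is fixed, the fraction above $\epsilon\,\omega_{\rm QNM}$ tends to zero for every $\epsilon>0$.*

*Proof.* Increasing $D$ multiplies the spectrum by a decreasing function of $\omega$. This proves the monotonicity.

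With $d$ fixed, the exponent $\Phi$ in (6) is replaced by $\Phi+d\nu^2/2$. This function is strictly convex, and its slope at $\nu_c$ is $-\sigma(1-d/d_c)$. Lemma 4 again removes the extreme frequencies, after $\nu_0$ is reduced if necessary.

If $d<d_c$, the slope is negative and the proof of Theorem 1 applies unchanged.

If $d>d_c$, the slope is positive at $\nu_c$. It is negative near zero, because $\Phi'\le-\sigma$ there. So there is a unique nondegenerate minimum at some $\nu_d<\nu_c$. Near it $|R|\to1$, by part 3 of Lemma 3, and Laplace's method gives (b).

Finally, $\nu_d\to0$ as $d\to\infty$. The last claim follows from this and the monotonicity. ∎

In physical units, the line leaves the QNM frequency when the spread of arrival times exceeds

$$D_c=\frac{2.47\,M}{\sqrt{\ell+1/2}} .$$

This is a sharp high-multipole counterpart of the loss of ringing for wide shells seen in [7].

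### C. Interference fringes

We now fix any $\ell\ge2$ and take the data of Sec. II C. The mass is distributed in release radius as a Gaussian with mean $r_0$ and standard deviation $\Delta$. The distribution is smoothly cut off at a distance of order $r_0^{1/4}$ from its centre, and $\Delta=0$ is allowed. Define

$$t_0=\frac\pi2(r_0+2)\sqrt{r_0-1},\qquad D=\Delta\,\frac{dt_0}{dr_0},\qquad r_{0*}=r_*(r_0).$$

**Theorem 3.** *Let $r_0\to\infty$, with $\omega$ in a compact subset of $(0,\infty)$.*

*(a) If $D$ stays bounded, the averaged amplitude is*

$$\langle J_{r_0}\rangle=e^{i\omega t_0}\big[e^{-\omega^2D^2/2}J+\epsilon_1\big]
-\frac{2i}{N\omega r_0^2}\Big[(1+\epsilon_2)e^{-i\omega r_{0*}}+(R+\epsilon_3)e^{i\omega r_{0*}}\Big].\tag{17}$$

*Here $J$ is given by (2). The $\epsilon_j$ and their $\omega$ derivatives are $O(1/r_0)$.*

*(b) If $\Delta>0$ is fixed,*

$$\frac{dE_\ell}{d\omega}=\frac{a_\ell\,\mu^2L\,e^{-\omega^2\Delta^2}}{2\pi N\omega^2r_0^4}\Big[\big|1+Re^{2i\omega r_{0*}}\big|^2+O(1/r_0)\Big].\tag{18}$$

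*Proof.* Take first a single element. Integrating the geodesic equation and continuing below the horizon gives $t(0)=t_0+i\pi$. Thus $t=t_0+T_0(r)$, with

$$T_0=i\pi-\int_0^r\frac{\mathcal E\sqrt r\,dr}{f\sqrt{1-r/r_0}} .$$

Deform the path in (4) into two pieces. The first is the segment $r=r_0(1-\zeta\xi)$, $0\le\xi\le1$, which ends at $r_0/\zeta$. The second is $\mathcal C$, run backwards from that point to the horizon.

*The plunge term.* On the ray,

$$\frac{dT_0}{d\rho}=\frac{i\mathcal E\sqrt\rho}{f\sqrt{1-r/r_0}} .$$

Here $1-r/r_0$ has argument in $[0,\pi/3]$ and modulus in $[\sqrt3/2,1]$. Hence ${\rm Im}\,T_0\ge\rho^{3/2}/C-C$. Moreover $T_0-T=O\big((1+|r|)^{5/2}/r_0\big)$ on this part of $\mathcal C$.

Since $X$ grows only exponentially, the second piece contributes $e^{i\omega t_0}P(\omega,r_0)$, where $P$ differs by $O(1/r_0)$ from its limit. Appendix A shows that this limit is $J$. Differentiation under the integral shows that every $r_0$ derivative of $P$ is bounded.

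*The release terms.* On the segment,

$$\frac{dt}{d\xi}=\frac{\mathcal E r_0\,e^{i\pi/6}}{f}\sqrt{\frac r\xi},\qquad -\frac\pi3\le\arg r\le0 .$$

So ${\rm Im}\,t$ and $|t|$ are both comparable to $r_0^{3/2}\xi^{1/2}$. This dominates $|{\rm Im}\,r_*|\le Cr_0\xi$, and the range $|t|>r_0^{1/2}$ is exponentially negligible.

Split $X/A_{\rm in}$ into its two Jost solutions, $e^{\mp i\omega r_*}[1+O(1/r)]$, with coefficients $1$ and $R$. For each of them, in the remaining range of $t$,

$$\frac{dF}{dr}=-\frac{4\omega^2}{N}e^{\mp i\omega r_{0*}}[1+O(1/r_0)],\qquad
\frac{dr}{dt}=-\frac{t}{2r_0^2}[1+O(1/r_0)].$$

Using $\int_0^\infty te^{i\omega t}dt=-1/\omega^2$ along the complex path, we obtain (17) for $\Delta=0$.

*Averaging.* Let the release radius be $r_0+x$. The Gaussian average multiplies each release term by $e^{-\omega^2\Delta^2/2}[1+O(1/r_0)]$.

In case (a), $\Delta^2=O(1/r_0)$ and

$$t_0(r_0+x)=t_0+x\,\frac{dt_0}{dr_0}+O(x^2r_0^{-1/2}).$$

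The average of the plunge term is then the first term of (17). All these estimates hold in a fixed complex neighbourhood of the frequency range, so Cauchy's inequality bounds the derivatives of the $\epsilon_j$.

In case (b), integrate the plunge term by parts in $x$. Each step gains a factor $(dt_0/dr_0)^{-1}=O(r_0^{-1/2})$. This term is therefore smaller than every power of $r_0$, and the release terms give (18). ∎

The three terms of (17) are the plunge burst, the release pulse travelling directly outwards, and the release pulse reflected by the barrier. Wherever $J\ne0$, they produce two families of fringes. To leading order these are:

| Release pulse | Period in $\omega$ | Relative amplitude of the modulation |
|---|---|---|
| direct | $2\pi/(t_0+r_{0*})$ | $\eta$ |
| reflected | $2\pi/(t_0-r_{0*})$ | $\lvert R\rvert\,\eta$ |

where

$$\eta=\frac{4\,e^{\omega^2D^2/2}}{N\omega\,r_0^2\,|J|}.\tag{19}$$

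The first period makes precise the rule of thumb in [4, 7, 8]. The second family disappears where the barrier becomes transparent.

Equation (19) accounts for the amplification reported in [7]. The elements of a shell start together, so their release pulses stay coherent. They reach the hole over a much longer time, $D\simeq(3\pi/4)\sqrt{r_0}\,\Delta$, so their plunge bursts partly cancel. The fringes are therefore deeper than for a particle by the factor $e^{\omega^2D^2/2}$.

At fixed width, Eq. (18) shows the end point of this process. At any fixed frequency only the weak release pulses survive. The period becomes $\pi/r_{0*}$, and the visibility tends to $2|R|/(1+|R|^2)$, which is close to one below the top of the barrier.

## V. CONCLUSIONS

We have derived the black hole spectral features observed numerically in [7]. The concentration of energy below the QNM frequency comes from a source factor that grows with frequency until the reflectivity of the barrier cuts it off. At high multipoles the fraction below the QNM is 94.6% for a thin shell, and Gaussian thickening only increases it. The same calculation determines the exponent, prefactor and first correction of the multipole law fitted in [1, 3]. The fringes come from the release of the matter, and their depth is given by (19).

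Theorems 1 and 2 are asymptotic in $\ell$. The agreement at low $\ell$ is a comparison with published data, and we have not proved an error bound at $\ell=2$. Theorem 3 includes the quadrupole, but it is asymptotic in $r_0$, and its coefficients are specific to frozen initial data. Pressure, rotation and the neutron star case of [7] are not treated.

## APPENDIX A: THE TWO FORMS OF THE SOURCE

Set $r_0=\infty$ in $F$ and define

$$B=\Big(\frac{3f}{2i\omega\Lambda^2}-\frac{\sqrt r}{\Lambda}\Big)X-\frac{r}{i\omega\Lambda}\dot X .$$

Using $\dot T=-\sqrt r$ and $\ddot X=(V-\omega^2)X$, one finds

$$e^{i\omega T}\sqrt r\,F=\frac{fXe^{i\omega T}}{\Lambda}\Big(\sqrt r-\frac{2in}{\omega\Lambda}\Big)+\frac1{n+1}\frac{d}{dr_*}\big(e^{i\omega T}B\big).$$

The terms of order $1/\omega$ match because $\beta=-r/\Lambda$ satisfies $\ddot\beta-V\beta=2n(n+1)f/\Lambda^2$.

Both $F$ and $B$ vanish at the horizon, and $e^{i\omega T}$ suppresses the far end of $\mathcal C$. Integration by parts therefore gives

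$$-\frac{i}{\omega A_{\rm in}}\int_{\mathcal C}e^{i\omega T}dF=\frac1{A_{\rm in}}\int_{\mathcal C}e^{i\omega T}\sqrt r\,F\,dr_*=J .$$

## APPENDIX B: THE FIRST CORRECTION IN $1/L$

All quantities here are evaluated at $\nu_c$. Put $q=3z^2-1$, so that $d\varphi=2\sqrt3\,dz/q$.

**WKB integrals.** One integration by parts gives

$$S=-\frac{\dot p}{4p^2}+\int\Big[\frac1{2z^2}-\frac38-\frac{3(4z^2-1)(1-z^2)^4}{32z^2q^2}\Big]d\varphi .$$

Partial fractions then give, up to real constants,

$$S=\frac{547}{432}\varphi-\frac{\dot p}{4p^2}+2\sqrt3\Big[\frac{19}{32z}+\frac z{216q^2}+\frac z{432q}-\frac{4z^3-39z}{864}\Big],$$

$$\int\frac{dr}{r^2p^3}=\frac{15}8\varphi+2\sqrt3\Big[z-\frac{9z}{8q}-\frac z{4q^2}\Big].$$

We use (12) and $K''={\rm Im}\int_0^\infty dr/(r^2p^3)$ to obtain

$$K_1=-\frac{547\pi}{432},\quad K''=\frac{15\pi}8,\quad {\rm Im}\,S(r_s)=-0.4524,\quad \Phi''=1.7531 .\tag{B1}$$

As a check, the poles of (7) computed with these values reproduce the known $1/L$ term of the QNM frequencies [15].

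**The Laplace correction.** Put $\xi=\ln(\rho/\rho_s)$, $u=1/r_s$ and

$$Q^2=e^{-3\xi}+ue^{-\xi}(1-e^{-3\xi}).$$

The leading integrand of (8) is proportional to $g\,e^{-LH}d\xi$, where $g=e^{\xi/4}Q^{-1/2}$ and, by (5), $H'=2\sinh(3\xi/2)/(1+Q)$. The coefficient of $1/L$ in the Laplace expansion is

$$\frac{g''}{2gH''}-\frac{g'H'''}{2gH''^2}-\frac{H''''}{8H''^2}+\frac{5H'''^2}{24H''^3}=-\frac1{24}+\frac5{16}(u^2-u).$$

The bracket in (8) equals $1+2/L$ at the saddle, to this order. Taking the squared modulus gives

$$b=4-2\,{\rm Im}\,S(r_s)-\frac1{12}+\frac58{\rm Re}(u^2-u)=4.5686 .\tag{B2}$$

**The frequency integral.** Write the exponent in (7) as $2\pi\delta_0/\nu_c$. By (11) and (B1),

$$\delta=\delta_0+\frac{\nu_c}L\Big(\frac{15}{16}\delta_0^2-\frac{547}{432}\Big)+\dots$$

The remaining factors of (6) are

$$\nu^{-1/3}e^{-2L\Phi}=\nu_c^{-1/3}e^{-\gamma L+2\sigma\delta}\Big[1-\frac{\delta}{3\nu_cL}-\frac{\Phi''\delta^2}{L}+\dots\Big].$$

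The normalized limit profile has moments

$$m_1=-\frac{\nu_c}2\cot\theta=-0.8388,\qquad m_2=\frac{1+2\cot^2\theta}{27}=1.4441 .$$

Integrating over $\delta_0$, with the Jacobian included, gives

$$c_1=b-\frac{547}{216}\theta+\Big(\frac{15\nu_c}8-\frac1{3\nu_c}\Big)m_1+\Big(\frac{15\theta}8-\Phi''\Big)m_2=2.198 .\tag{B3}$$
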